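\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Bursts of Finite Duration and Optimal Recoil in Gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mass $m$ moving with rapidity $\eta$ is brought to rest by a burst of matter and gravitational radiation which distant observers see lasting a time $\tau$. We find the least upper bound $m_*(\tau)$ of its final rest--mass, assuming no symmetry and only that the flux of matter energy at null infinity is non--negative. The bound is the eigenvalue of a nonlinear ordinary differential equation. Every smaller positive mass is reached by a smooth exterior field which satisfies the dominant energy condition and is exactly Schwarzschild, or Kerr, before and after the burst. The bound is also sharp in vacuum. As $\tau$ increases, $m_*$ rises from $me^{-3\eta}$, the best value for the light--like shell of Barrab\`es and Hogan and for the Kinnersley rocket, to the special relativistic value $me^{-\eta}$. The gain for short bursts is of order $\tau^{1/3}$. The shortfall for long bursts is asymptotic to $\kappa m^2/\tau$, with $\kappa(\eta)$ given in closed form.
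\end{abstract}

\section{Introduction}

An isolated body can stop itself by throwing radiation in its direction of motion, and it pays for this with part of its rest--mass. Let the body have mass $m$ and 3--velocity $v=\tanh\eta>0$ initially, and let it end at rest with mass $m_+$. We take $G=c=1$, measure the polar angle $\theta$ from the direction of motion, and write
\begin{equation}
\xi=\cos\theta\ ,\qquad k^{-1}=\cosh\eta-\xi\sinh\eta\ .
\end{equation}
Barrab\`es and Hogan \cite{BH} described an instantaneous stop by joining two Schwarzschild space--times on a null--cone. The cone carries a light--like shell of density $(mk^3-m_+)/4\pi r^2$ and no gravitational wave. The minimum of $k$ is $e^{-\eta}$, so this density is non--negative only if
\begin{equation}\label{three}
m_+\le m\,e^{-3\eta}\ .
\end{equation}
The Kinnersley rocket \cite{K,B} obeys the same inequality however long it burns. So do the material shells which Le \cite{Le} has recently matched to it. Other exhaust patterns produce gravitational radiation \cite{D,DMG,GK}. On the other hand, conservation of 4--momentum gives only
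\begin{equation}\label{one}
m_+\le m\,e^{-\eta}\ ,
\end{equation}
the photon rocket equation of special relativity, which holds at null infinity as well \cite{MW1,Le}. Neither inequality involves the duration of the burst.

In this paper we determine the exact threshold for every duration $\tau$. In section 2 we define a recoil of duration $\tau$ by conditions at null infinity. In section 3 we show that the problem
\begin{equation}\label{ode}
\big[(1-\xi^2)f\big]''=\frac{f^2}{\tau}+4\,(m_*-m\,k^3)\ ,\qquad f\ge0\ ,\qquad f(-1)=0\ ,
\end{equation}
where a prime denotes $d/d\xi$, has exactly one solution consisting of a number $m_*=m_*(\tau)$ and a function $f$ smooth on $[-1,1]$. Our main result is the following.
\begin{itemize}
\item[(i)] Every recoil of duration $\tau$ has $m_+<m_*(\tau)$.
\item[(ii)] If $0<m_+<m_*(\tau)$, there is such a recoil whose metric, outside a world--tube, is smooth, satisfies the dominant energy condition, and is exactly Schwarzschild before and after the burst. The two Schwarzschild fields may be replaced by Kerr fields with any spins.
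\item[(iii)] For the same range of $m_+$ there is also a recoil of duration $\tau$ which is a vacuum solution near null infinity.
\end{itemize}
Statement (i) is proved in section 3. Statements (ii) and (iii) are proved in section 4, with the curvature calculation in Appendix A. In section 5 we obtain the closed--form estimate
\begin{equation}\label{two}
\frac{\kappa\,m^2}{\tau+\lambda\,m}\ \le\ m\,e^{-\eta}-m_*(\tau)\ \le\ \frac{\kappa\,m^2}{\tau}\ ,
\end{equation}
where
\begin{equation}\label{kl}
\begin{split}
\kappa&=\frac{4\eta\,(1+2e^{-2\eta})-5+4e^{-2\eta}+e^{-4\eta}}{4\sinh^2\eta}\ ,\\
\lambda&=\frac{2\eta\,e^{\eta}}{\sinh^2\eta}-\frac{2}{\sinh\eta}-2e^{-\eta}\ .
\end{split}
\end{equation}
We also show that $m_*-me^{-3\eta}$ is of exact order $\tau^{1/3}$ as $\tau\to0$. Thus (\ref{three}) can be exceeded for every $\tau>0$, and (\ref{one}) can be approached only as $\tau\to\infty$.

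The obstruction to stopping quickly is gravitational memory \cite{BT,C}. The memory in a transition between boosted Schwarzschild states was studied by M\"adler and Winicour \cite{MW1}, who showed that it can be produced with little radiated energy if the transition is slow. For a \emph{given} memory, the Cauchy--Schwarz inequality bounds the radiated energy from below. Xu and Chu \cite{XC} use this fact, and obtain sharp bounds on the timing of radiation at fixed memory and energy. In our problem the memory and the exhaust are both unknown, and the energy radiated contributes to the memory. Equation (\ref{ode}) solves this coupled problem.

\section{Stopping a Charge and Stopping a Mass}

Let $q_{AB}$ be the metric of the unit sphere and $D_A$ its covariant derivative. Norms are taken with $q_{AB}$, and $\av{\,\cdot\,}$ denotes the mean over the sphere. For a function $X(\xi)$ we have $\av X=\frac12\int_{-1}^1X\,d\xi$.

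The electromagnetic case is elementary and shows how the duration enters. Suppose a charge $Q$ is stopped during the interval $0\le u\le\tau$ of retarded time, and that no charge is radiated. Its Coulomb field at large $r$ changes from $Qk^2/r^2$ to $Q/r^2$. If ${\cal E}_A/r$ is the transverse electric field, Gauss's law gives the memory relation (cf.\ \cite{BG})
\begin{equation}
D^A\!\int_0^\tau{\cal E}_A\,du=Q\,(1-k^2)=Q\,D^AD_A\log k\ .
\end{equation}
This fixes the gradient part of $\int{\cal E}_A\,du$. By the Cauchy--Schwarz inequality the radiated energy satisfies
\begin{equation}
\int_0^\tau\av{|{\cal E}|^2}du\ \ge\ \frac{Q^2}{\tau}\av{|D\log k|^2}=\frac{2Q^2}{\tau}\,(\eta\coth\eta-1)\ .
\end{equation}
The right side is $2/\tau$ times the total intensity assigned to the impulsive wave in \cite{BH}.

For gravitation we use the Bondi--Sachs line--element \cite{BBM,MW2}
\begin{equation}\label{bs}
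ds^2=-\frac Vr\,e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu)\ ,
\end{equation}
with $\det h=\det q$, $h_{AB}=q_{AB}+C_{AB}/r+\dots$ and $V=r-2M+\dots$\ . The mass aspect $M$ and the news $N_{AB}=\partial_uC_{AB}$ satisfy the balance law \cite[eq.\ (2.11a)]{FN}
\begin{equation}\label{bal}
\partial_uM=\tfrac14D_AD_BN^{AB}-\tfrac18|N|^2-{\cal P}\ ,\qquad {\cal P}=4\pi\lim_{r\to\infty}r^2T_{uu}\ .
\end{equation}
A Schwarzschild or Kerr field has constant mass aspect in its rest frame. When it moves with rapidity $\eta$ its mass aspect is $mk^3$. In the absence of news a supertranslation leaves $M$ unchanged and adds to $C_{AB}$ the trace--free Hessian of an arbitrary smooth function \cite[eq.\ (2.18)]{FN}.

By a \emph{recoil of duration $\tau$} we mean a space--time having a Bondi frame in which $M$ and $C_{AB}$ are smooth for $0\le u\le\tau$, equation (\ref{bal}) holds, and
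\begin{equation}\label{def}
{\cal P}\ge0\ ,\qquad M|_{u=0}=m\,k^3\ ,\qquad M|_{u=\tau}=m_+\ .
\end{equation}
Thus $\tau$ is measured by distant observers at rest relative to the final mass. Nothing is assumed about the structure of the source or the symmetry of the burst. The inequality ${\cal P}\ge0$ follows from the null energy condition. The shell of \cite{BH} corresponds formally to $N_{AB}=0$ and ${\cal P}=(mk^3-m_+)\,\delta(u)$.

\section{The Optimal Burst}

We first solve (\ref{ode}). Throughout we write $F=(1-\xi^2)f$. For continuous $w$ let
\begin{equation}
({\cal G}w)(\xi)=\frac{1}{2(1+\xi)}\int_{-1}^{\xi}(1+t)\,w\,dt+\frac1{2(1-\xi)}\int_\xi^1(1-t)\,w\,dt\ .
\end{equation}
Then $(1-\xi^2)\,{\cal G}w$ vanishes at $\xi=\pm1$ and has second derivative $-w$. The operator ${\cal G}$ preserves positivity, satisfies ${\cal G}1=\frac12$, and maps $C^n[-1,1]$ boundedly into $C^{n+1}[-1,1]$. From the identity $[(1-\xi^2)k]''=-2k^3$ we obtain
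\begin{equation}\label{f0}
f_0\equiv4m\,{\cal G}(k^3-e^{-\eta})=2m\,(k-e^{-\eta})\ .
\end{equation}
This function vanishes at $\xi=-1$ and is positive elsewhere.

Fix a number $a$ with $me^{-3\eta}\le a\le me^{-\eta}$ and consider
\begin{equation}\label{aux}
f={\cal G}\big(4(mk^3-a)-f_+^2/\tau\big)\ ,\qquad f_+=\max(f,0)\ .
\end{equation}
If $f_+$ is replaced by $\min(f_+,2me^{3\eta})$, the right side is a continuous map of $C[-1,1]$ with relatively compact range. It has a fixed point by Schauder's theorem. This fixed point is at most $2me^{3\eta}$, and so it solves (\ref{aux}).

Let $f,\tilde f$ be solutions for $a\le\tilde a$. Then
\begin{equation}
(F-\tilde F)''=(f_+^2-\tilde f_+^2)/\tau-4(\tilde a-a)\ .
\end{equation}
On a maximal interval where $F-\tilde F<0$, this function would be concave with zero end values, which is impossible. Hence $f\ge\tilde f$. Applying ${\cal G}$ then gives $f-\tilde f\le2(\tilde a-a)$. The solution of (\ref{aux}) is therefore unique and continuous in $a$.

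For $a=me^{-\eta}$ we have $f=f_0-{\cal G}(f_+^2)/\tau$. This shows that $f_+$ is not identically zero, and hence that $f(-1)<0$. For $a=me^{-3\eta}$ we have $mk^3\ge a$, and the same concavity argument gives $f\ge0$. Put
\begin{equation}\label{s}
y=1+\xi\ ,\qquad s=m\,(k^3)'|_{\xi=-1}=3m\,e^{-4\eta}\sinh\eta\ .
\end{equation}
If $f(-1)$ vanished for this $a$, we would have $F(-1)=F'(-1)=0$ and $F''=-4sy+O(y^2)$, contradicting $F\ge0$. Thus $f(-1)>0$. It follows that $f(-1)=0$ for some $a=m_*$ with
\begin{equation}\label{range}
m\,e^{-3\eta}<m_*<m\,e^{-\eta}\ .
\end{equation}
The increasing function $mk^3-m_*$ has a single zero $\xi_0$. For $\xi<\xi_0$ we have $F''>0$, so $F$ is positive on $(-1,\xi_0]$. For $\xi>\xi_0$ the concavity argument gives $F\ge0$. Hence $f_+=f$. By repeated use of (\ref{aux}), $f$ is smooth on $[-1,1]$, and we have a solution of (\ref{ode}).

This solution is strictly increasing. Indeed $p=f'$ satisfies
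\begin{equation}
(1-\xi^2)\,p''-6\xi\,p'-(6+2f/\tau)\,p=-4m\,(k^3)'<0\ .
\end{equation}
At a non--positive minimum of $p$, whether interior or at an end point, each term on the left would be non--negative. Thus $f'>0$, and in particular $f(1)>0$.

Next we construct a weight $\psi(\xi)$ satisfying
\begin{equation}\label{psi}
(1-\xi^2)\,\psi''=\frac{2f}{\tau}\,\psi\ ,\qquad\psi(1)=0\ ,\qquad\psi'(1)=-1\ .
\end{equation}
With $\psi=(1-\xi)\,w$ this becomes the Volterra equation
\begin{equation}
w(\xi)=1+\int_\xi^1\frac{t-\xi}{1-\xi}\;\frac{2f(t)}{\tau\,(1+t)}\;w(t)\,dt\ .
\end{equation}
The kernel is non--negative, and it is bounded because $f(-1)=0$. Iteration gives a continuous solution $w\ge1$. Hence $\psi\in C^2[-1,1]$ and $\psi\ge1-\xi$.

Now let $\Psi\in C^2[-1,1]$ be positive on $[-1,1)$. Multiply (\ref{ode}) by $\Psi$ and integrate by parts, using $F(\pm1)=F'(-1)=0$ and $F'(1)=-2f(1)$. The result is
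\begin{equation}\label{parts}
\av{\Psi\,(m_*-mk^3)}=\av{\frac{F\Psi''}{4}-\frac{f^2\Psi}{4\tau}}-\frac14f(1)\,\Psi(1)\ .
\end{equation}
Pointwise, the expression averaged on the right is at most $\tau(1-\xi^2)^2\Psi''^2/16\Psi$, with equality only if $2f\Psi=\tau(1-\xi^2)\Psi''$. Since $\psi$ gives equality, we have
\begin{equation}\label{var}
m_*(\tau)=\min_\Psi\ \frac1{\av\Psi}\av{m\,k^3\,\Psi+\frac\tau{16}\,(1-\xi^2)^2\,\frac{\Psi''^2}{\Psi}}\ .
\end{equation}
This argument applies to any solution of (\ref{ode}). So $m_*$ is unique, and the equality condition for one fixed minimizer shows that $f$ is unique.

We can now prove (i). Let $\Pi_{AB}\,dx^Adx^B=d\theta^2-\sin^2\theta\,d\phi^2$, so that $|\Pi|^2=2$. Because $D_AD_B\xi=-\xi\,q_{AB}$, any $C^2$ function of $\xi$ has the trace--free Hessian
\begin{equation}\label{hess}
(D_AD_B\Psi)^{\rm TF}=\tfrac12(1-\xi^2)\,\Psi''\,\Pi_{AB}\ .
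\end{equation}
By (\ref{psi}) the trace--free Hessian of $\psi$ is $\psi N^*_{AB}$, where
\begin{equation}
N^*_{AB}=\frac f\tau\,\Pi_{AB}\ .
\end{equation}
For an arbitrary recoil, multiply (\ref{bal}) by $\psi$, integrate by parts on the sphere and complete the square:
\begin{equation}
\frac d{du}\av{\psi M}=\av{\psi\left(\tfrac18|N^*|^2-\tfrac18|N-N^*|^2-{\cal P}\right)}\ .
\end{equation}
The first term on the right integrates over $0\le u\le\tau$ to $\av{\psi f^2}/4\tau$. By (\ref{parts}) with $\Psi=\psi$, this equals $\av{\psi\,(m_*-mk^3)}$. Using (\ref{def}) we arrive at the identity
\begin{equation}\label{id}
(m_*-m_+)\av\psi=\int_0^\tau\av{\psi\left({\cal P}+\tfrac18|N-N^*|^2\right)}du\ .
\end{equation}
Hence $m_+\le m_*$. Equality would require $N=N^*$ for $\theta\ne0$. But $N$ is continuous, whereas $N^*$ has no limit at $\theta=0$ because $f(1)>0$. This proves (i).

The identity also describes every nearly optimal burst. As $m_+\to m_*$, outside any fixed cone about the forward direction, the emitted matter energy tends to zero and the news tends in mean square to the time--independent tensor $N^*$. The mean of (\ref{ode}) gives the limiting energy budget
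\begin{equation}\label{budget}
m\cosh\eta-m_*=\frac{f(1)}4+\frac{\av{f^2}}{4\tau}\ .
\end{equation}
The second term is the energy of the gravitational wave with news $N^*$. The first is the energy of a pencil beam along $\theta=0$.

\section{Exterior Fields with Nearly Optimal Recoil}

Fix $m_+$ with $0<m_+<m_*$. We begin by smoothing the optimal memory $f\,\Pi_{AB}$. Let $\varphi$ be a smooth function on the sphere and $\bar\varphi(\xi)$ its average over $\phi$. By (\ref{hess}),
\begin{equation}
\av{f\,\Pi^{AB}D_AD_B\varphi}=\av{F\bar\varphi''}=\av{F''\varphi}+f(1)\,\varphi|_{\theta=0}\ .
\end{equation}
Equation (\ref{ode}) therefore implies, in the sense of distributions,
\begin{equation}\label{dist}
\tfrac14D_AD_B(f\,\Pi^{AB})-\frac{1}{8\tau}\,|f\,\Pi|^2+m\,k^3-m_*\ \ge\ 0\ .
\end{equation}
The same averaging shows that $f\,\Pi$ is orthogonal to the duals of all trace--free Hessians. It is thus of purely electric parity.

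Let $\Delta_{AB}$ be the average of the rotated copies of $f\,\Pi_{AB}$ with respect to a smooth probability density on $SO(3)$ concentrated near the identity. Then $\Delta_{AB}$ is smooth and electric, so it is the trace--free Hessian of a smooth function. Averaging commutes with $D_AD_B$, and by convexity $|\Delta|^2$ is at most the average of $|f\,\Pi|^2$. The average of $k^3$ is uniformly close to $k^3$. Since $m_+<m_*$, a sufficiently concentrated density gives
\begin{equation}
\tfrac14D_AD_B\Delta^{AB}-\frac1{8\tau}\,|\Delta|^2+m\,k^3-m_+>0
\end{equation}
everywhere. Choose a smooth non--decreasing function $\chi(u)$ rising from $0$ to $1$, with $\dot\chi=d\chi/du$ supported in a compact subinterval of $(0,\tau)$. We can make $\int\dot\chi^2du$ so close to $1/\tau$ that
\begin{equation}\label{rho}
\rho\equiv m\,k^3-m_++\tfrac14D_AD_B\Delta^{AB}-\tfrac18|\Delta|^2\!\int_0^\tau\dot\chi^2\,du>0\ .
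\end{equation}
The functions
\begin{equation}\label{data}
C_{AB}=\chi\,\Delta_{AB}\ ,\quad
M_0=mk^3+\chi\left(\tfrac14D_AD_B\Delta^{AB}-\rho\right)-\tfrac18|\Delta|^2\!\int_0^u\dot\chi^2\,du
\end{equation}
then satisfy (\ref{bal}) and (\ref{def}) with ${\cal P}=\dot\chi\,\rho$.

We now build a space--time from these data. Let $g_-$ be a Schwarzschild or Kerr metric of mass $m$, boosted so that $(M,C)=(mk^3,0)$. Let $g_+$ be one of mass $m_+$, at rest and supertranslated so that $(M,C)=(m_+,\Delta)$. On a compact $u$--interval containing $[0,\tau]$ in its interior, and for large $r$, both have the form (\ref{bs}) and are smooth in $1/r$ \cite[sec.\ 4]{MW2}. Write $h=q\exp Z$ with $Z$ symmetric and trace--free. In vacuum the trace--free part of the $r^{-2}$ term of $h$ vanishes \cite[eq.\ (2.10)]{FN}. Hence $Z_-=O(r^{-3})$ and $Z_+=\Delta/r+O(r^{-3})$. We set
\begin{equation}\label{Z}
Z=(1-\chi)\,Z_-+\chi\,Z_+=\frac Cr+O(r^{-3})\ .
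\end{equation}

With this $h_{AB}$ we solve the vacuum hypersurface equations
\begin{equation}\label{hyp}
R_{rr}=0\ ,\qquad R_{rA}=0\ ,\qquad h^{AB}R_{AB}=0
\end{equation}
successively for $\beta$, $U^A$ and $V$. This is done by radial integration from infinity, with $\beta,U^A\to0$ \cite[eqs.\ (28)--(30), (46)--(57)]{MW2}. There are two functions of integration. For the mass aspect we take $M_0$. For the angular momentum aspect we take $(1-\chi)L_-+\chi L_+$, where $L_\pm$ are those of $g_\pm$. The absence of an $r^{-2}$ term in (\ref{Z}) is the condition that no logarithm arises. We obtain a metric $g_0$, smooth in $1/r$, with
\begin{equation}\label{exp}
\beta=O(r^{-2})\ ,\quad U^A=-\frac{D_BC^{AB}}{2r^2}+O(r^{-3})\ ,\quad V=r-2M_0+O(r^{-1})\ .
\end{equation}
By uniqueness of the radial integrations, $g_0$ equals $g_-$ before the support of $\dot\chi$ and equals $g_+$ after it.

In between, $g_0$ has transverse stresses of order $r^{-4}$ which may violate the energy conditions. We dominate these by adding a null fluid of the kind found in spherical symmetry by Husain \cite{H}. Let $\Theta(u)$ equal $0$ for $u\le0$ and $1$ for $u\ge\tau$, with $\dot\Theta$ proportional to $\exp[-\tau^2/u(\tau-u)]$ in between. For a constant $\epsilon$ with $0<\epsilon<\min\rho$, put
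\begin{equation}\label{g}
g=g_0+H\,du^2\ ,\quad H=\frac{2\sigma}r-\frac{2\omega}{r^{3/2}}\ ,\quad\sigma=\epsilon\,(\chi-\Theta)\ ,\quad\omega=\Theta\,(1-\Theta)\ .
\end{equation}
This metric is smooth, equals $g_-$ for $u\le0$, and equals $g_+$ for $u\ge\tau$. Its conformal completion is $C^3$. Its mass aspect is $M_0+\sigma$, and (\ref{bal}) holds with
\begin{equation}\label{P}
{\cal P}=\dot\chi\,(\rho-\epsilon)+\epsilon\,\dot\Theta\ \ge\ \epsilon\,\dot\Theta\ .
\end{equation}
Near each end of $[0,\tau]$ the function $\chi$ is constant and $\dot\Theta$ is monotonic. Hence, for some constant $c$,
\begin{equation}\label{w}
|\sigma|\le c\,\omega\ ,\qquad\omega+|\dot\omega|+|\dot\sigma|\le c\,\dot\Theta\ .
\end{equation}

Let $l,n$ be the outgoing and ingoing future null normals to the spheres of constant $u$ and $r$, with $l_\mu=-\partial_\mu u$ and $g(l,n)=-1$. Let $e_{\hat A}$ be an orthonormal frame tangent to the spheres. In Appendix A we show that the Einstein tensor of $g$ has $G_{ll}=G_{l\hat A}=0$ and, uniformly for $0<u<\tau$,
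\begin{equation}\label{G}
\begin{aligned}
G_{nn}&=2{\cal P}\,r^{-2}+O(\dot\Theta\,r^{-5/2})\ ,&
G_{ln}&=\omega\,r^{-7/2}+O(\omega\,r^{-4})\ ,\\
G_{n\hat A}&=O(\omega\,r^{-3})\ ,&
G_{\hat A\hat B}&=\tfrac34\,\omega\,r^{-7/2}\delta_{AB}+O(\omega\,r^{-4})\ .
\end{aligned}
\end{equation}
Write $j=(\sum_AG_{n\hat A}^2)^{1/2}$. By (\ref{P}) and (\ref{w}) there is a radius $r_0$, independent of $u$, such that for $r>r_0$
\begin{equation}\label{dec}
G_{nn}>0\ ,\quad G_{ln}>0\ ,\quad\|G_{\hat A\hat B}\|\le\tfrac78\,G_{ln}\ ,\quad j^2\le\tfrac18\,G_{nn}G_{ln}\ .
\end{equation}
Here $\|\cdot\|$ is the operator norm.

These inequalities imply the dominant energy condition. A future causal vector $X=X^nn+X^ll+\vec X$ has $X^n,X^l\ge0$ and $|\vec X|^2\le2X^nX^l$. For two such vectors,
\begin{equation}
\begin{split}
|\vec X|\,|\vec Y|&\le X^nY^l+X^lY^n\ ,\\
j\,X^n|\vec Y|&\le\tfrac12G_{nn}X^nY^n+\frac{j^2}{G_{nn}}\,X^nY^l\ .
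\end{split}
\end{equation}
Using these and the second inequality with $X$ and $Y$ exchanged, we find
\begin{equation}
G(X,Y)\ge\left(G_{ln}-\|G_{\hat A\hat B}\|-\frac{j^2}{G_{nn}}\right)(X^nY^l+X^lY^n)\ge0\ .
\end{equation}
This proves (ii).

For (iii) we replace the matter by oscillations of the news, in the spirit of \cite{Bu}. Let $E^{(i)}_{AB}$, $i=1,\dots,5$, be the trace--free Hessians of an orthonormal basis of real quadrupole harmonics. The sum $\sum_i|E^{(i)}|^2$ is constant by rotational invariance, and we scale it to $1$ (the same tensors are used in \cite{XC}). Choose smooth functions $\nu_i(u)$, compactly supported in $(0,\tau)$, which are orthonormal in $L^2$ and orthogonal to $1$ and $\dot\chi$. Set
\begin{equation}
N_{AB}=\dot\chi\,\Delta_{AB}+\sqrt{8\rho}\ \sum_i\nu_i\,E^{(i)}_{AB}\ ,\qquad C_{AB}=\int_0^uN_{AB}\,du\ .
\end{equation}
Then $C|_{u=\tau}=\Delta$, and by (\ref{rho})
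\begin{equation}\label{vac}
\int_0^\tau\left(\tfrac14D_AD_BN^{AB}-\tfrac18|N|^2\right)du=m_+-m\,k^3\ .
\end{equation}

We now use the existence theorem for the asymptotic characteristic problem \cite[Theorem 7 and Remark 3]{HVZ}, which extends \cite{Ka}, with the time direction reversed. Its free data are a smooth $C_{AB}$ on a compact portion $u_0\le u\le\tau$ of null infinity, the rescaled Weyl component $\Psi_0$ on the null hypersurface $u=\tau$, and the rescaled components $\Psi_1$ and ${\rm Re}\,\Psi_2$ on their intersection. For any such smooth data there is a vacuum solution, with a smooth conformal completion, in a one--sided neighbourhood of that portion of null infinity. We take $u_0<0$, the above $C_{AB}$, and the remaining data from $g_+$. Then $M=m_+$ at $u=\tau$. Equations (\ref{bal}) and (\ref{vac}) give $M=mk^3$ and $C_{AB}=0$ for $u_0\le u\le0$. This proves (iii).

The bound (i) applies to every source, whereas (ii) and (iii) concern only the field outside a sufficiently large world--tube. They show that the exterior field equations and energy conditions permit no better bound. We have not constructed an interior, and a particular engine may be subject to further restrictions. The matter in (ii) is specified by its stress--energy tensor rather than by a Lagrangian. In (iii) the initial state is matched to $g_-$ only in its mass aspect and shear.

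\section{Slow and Sudden Recoil}

We first prove (\ref{two}). Write $\delta=me^{-\eta}-m_*$ and $F_0=(1-\xi^2)f_0$, and define
\begin{equation}
\kappa\,m^2=\tfrac14\av{(1-\xi)f_0^2}\ ,\qquad\lambda\,m=\av{(1+\xi)f_0}\ .
\end{equation}
With $1/k$ as the variable of integration these integrals are elementary, and they give (\ref{kl}). The function $f_0$ is the linearized memory \cite{BT} for a decay into the final mass and a single light--like particle.

Since $\av{(1-\xi)k^3}=e^{-\eta}$, equation (\ref{parts}) with $\Psi=1-\xi$ reads
\begin{equation}\label{delta}
\delta=\frac{\av{(1-\xi)f^2}}{4\tau}\ .
\end{equation}
The difference $F_0-F$ vanishes at $\xi=\pm1$ and has zero derivative at $\xi=-1$. Its second derivative is $4\delta-f^2/\tau$, which is positive at $\xi=-1$ and decreasing. So $F_0-F$ is first convex and non--negative, and afterwards concave with non--negative end values. Hence $0\le f\le f_0$, and (\ref{delta}) gives the right inequality in (\ref{two}).

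For the left inequality we use in (\ref{var}) the trial function
\begin{equation}
\Psi=1-\xi+\frac\zeta\tau\ ,\qquad\zeta''=\frac{2f_0}{1+\xi}\ ,\qquad\zeta(1)=\zeta'(1)=0\ .
\end{equation}
Here $\zeta$ is smooth and non--negative. Integration by parts gives $\av\Psi=1+\lambda m/\tau$ and
\begin{equation}
\av{m\,(k^3-e^{-\eta})\,\Psi}=-\tfrac14\av{F_0\Psi''}=-\frac{2\kappa m^2}\tau\ .
\end{equation}
Because $\Psi\ge1-\xi$, the mean of the last term in (\ref{var}) is at most $\kappa m^2/\tau$. Thus $\delta\av\Psi\ge\kappa m^2/\tau$, which completes the proof of (\ref{two}).

For short bursts we show, with $s$ and $y$ as in (\ref{s}), that
\begin{equation}\label{cube}
\frac94\le\liminf_{\tau\to0}\frac{(m_*-me^{-3\eta})^3}{s^2\,\tau}\le\limsup_{\tau\to0}\frac{(m_*-me^{-3\eta})^3}{s^2\,\tau}\le\frac{27}8\ .
\end{equation}
For the upper bound take $\Psi=e^{-y/L}$ with $L=(\tau/s)^{1/3}$ in (\ref{var}). Using $(1-\xi^2)^2\le4y^2$ we get
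\begin{equation}
m_*-me^{-3\eta}\le sL+\frac\tau{2L^2}+O(L^2)=\tfrac32\,(s^2\tau)^{1/3}+O(\tau^{2/3})\ .
\end{equation}

For the lower bound fix $0<\alpha<9/4$, and now put $b=(\alpha s^2\tau)^{1/3}$ and $L=6b/s$, with $\tau$ so small that $L<2$. Let $\Phi=2by^2(1-y/L)$ for $y\le L$, and $\Phi=0$ for $y>L$. For the minimizer $\psi$ we have
\begin{equation}
\frac\tau{16}(1-\xi^2)^2\,\frac{\psi''^2}\psi\ \ge\ \frac{\Phi\,\psi''}4-\frac{\Phi^2\,\psi}{4\tau\,(1-\xi^2)^2}\ .
\end{equation}
Insert this in (\ref{var}) and integrate by parts. The kink of $\Phi$ at $y=L$ is convex, so its contribution is non--negative. The convexity of $k^3$ gives $mk^3\ge me^{-3\eta}+sy$. It follows that $m_*-me^{-3\eta}$ is at least a weighted mean of a function which equals $sy\ge6b$ for $y>L$, and which for $y\le L$ equals
\begin{equation}
sy+b\left(1-\frac{3y}L\right)-\frac{b^2y^2(1-y/L)^2}{\tau\,(2-y)^2}\ \ge\ b+\frac{sy}2\left(1-\frac{16\,\alpha}{9\,(2-L)^2}\right).
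\end{equation}
Here we used $y(1-y/L)^2\le4L/27$. The last bracket is positive for small $\tau$. Hence $m_*-me^{-3\eta}\ge b$, and (\ref{cube}) follows.

By (\ref{var}), $m_*$ is a concave non--decreasing function of $\tau$. It stays below its limit $me^{-\eta}$, so it is strictly increasing. There are therefore three regimes:
\begin{itemize}
\item[(a)] If $0<m_+\le me^{-3\eta}$, the body can stop in an arbitrarily short time. This is exactly the range in which the shell of \cite{BH} has non--negative density.
\item[(b)] If $me^{-3\eta}<m_+<me^{-\eta}$, a recoil exists if and only if $\tau$ exceeds the positive root $\tau_*$ of $m_*(\tau_*)=m_+$. By (\ref{two}),
\begin{equation}
\frac{\kappa\,m^2}{me^{-\eta}-m_+}-\lambda\,m\ \le\ \tau_*\ \le\ \frac{\kappa\,m^2}{me^{-\eta}-m_+}\ .
\end{equation}
\item[(c)] If $m_+\ge me^{-\eta}$, no recoil of finite duration exists.
\end{itemize}
As an illustration take $v=3/5$, so that $e^\eta=2$, $\kappa\approx0.098$ and $\lambda\approx1.26$. The shell and the Kinnersley rocket retain at most $m/8$. For a burst lasting only $\tau=m$, the threshold $m_*$ already lies between $0.40\,m$ and $0.46\,m$.

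\appendix
\section{Curvature of the Interpolating Space--Time}

We derive (\ref{G}). For $g_0$ we use the frame
\begin{equation}
l=e^{-2\beta}\partial_r\ ,\qquad n=\partial_u+U^A\partial_A-\frac V{2r}\,\partial_r\ ,\qquad e_{\hat A}\ ,
\end{equation}
with $r\,e_{\hat A}$ smooth in $1/r$. All expansions for $g_0$ may be differentiated, and each $\partial_r$ lowers the order by one. Let $\nabla$ be the connection of $g_0$. The tensor $B_{\mu\nu}=\nabla_\mu l_\nu$ is symmetric, annihilates $l$, and has trace $\vartheta=2e^{-2\beta}/r$. Explicitly $B=\frac12e^{-2\beta}\partial_rg_0+2\,d\beta\,du$, so that by (\ref{exp})
\begin{equation}\label{B}
B_{\hat A\hat B}=r^{-1}\delta_{AB}+O(r^{-2})\ ,\qquad B_{n\hat A},\ B_{nn}=O(r^{-2})\ .
\end{equation}
The components of $\nabla_ln=\nabla_nl+[l,n]$ and of $\nabla_le_{\hat A}$ are $O(r^{-2})$. Hence $\nabla_lB$ has the components $-r^{-2}\delta_{AB}+O(r^{-3})$ and $O(r^{-3})$ respectively.

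We begin with the Einstein tensor $G^0$ of $g_0$. Equations (\ref{hyp}) say that $G^0_{\mu\nu}l^\nu=0$. Write $p_{AB}=G^0_{AB}$ and $j_A=G^0(n,\partial_A)$, and let ${\cal D}$ be the connection of $h$. By \cite[eq.\ (32)]{MW2}, the $h$--trace--free part of $e^{2\beta}p_{AB}$ is the symmetric trace--free part of
\begin{equation}
r\,\partial_r(r\,\partial_uh_{AB})-\tfrac12\partial_r(rV\partial_rh_{AB})+h_{CA}{\cal D}_B\,\partial_r(r^2U^C)+O(r^{-2})\ .
\end{equation}
The omitted terms are ${\cal D}_A{\cal D}_Be^\beta$ times a bounded factor, and terms quadratic in $U^A$ and $\partial_rh_{AB}$. By (\ref{Z}) the first term is $-q_{AB}\,\partial_u|C|^2/4r+O(r^{-2})$, whose trace--free part is $O(r^{-2})$. The other two terms are $O(r^{-2})$ by (\ref{exp}). The $r$--component of the contracted Bianchi identity is $p^{AB}B_{AB}=0$, which makes the trace of $p$ smaller than its trace--free part by a factor $O(1/r)$. Thus $p_{\hat A\hat B}=O(r^{-4})$.

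The remaining components of the Bianchi identity, with indices raised by $r^2h_{AB}$, are
\begin{equation}
\begin{split}
\partial_r(r^2j_A)&=r^2\,{\cal D}_B(e^{2\beta}p^B{}_A)\ ,\\
\partial_r\big[r^2(G^0_{nn}-U^Aj_A)\big]&=r^2\,{\cal D}_B\big[e^{2\beta}(j^B-p^B{}_AU^A)\big]-\tfrac12r^4e^{2\beta}p^{AB}\partial_uh_{AB}\ .
\end{split}
\end{equation}
The right side of the first equation is $O(r^{-2})$, so $j_A=O(r^{-2})$. The right side of the second is then also $O(r^{-2})$. So $r^2G^0_{nn}$ tends to a limit, with error $O(1/r)$. The Bondi supplementary equation (\ref{bal}), applied to (\ref{data}), identifies this limit as $2\dot\chi\rho$. We have shown that
\begin{equation}\label{G0}
G^0_{\hat A\hat B}=O(r^{-4})\ ,\quad G^0_{n\hat A}=O(r^{-3})\ ,\quad G^0_{nn}=2\dot\chi\rho\,r^{-2}+O(r^{-3})\ .
\end{equation}
Moreover $G^0$ vanishes outside a compact subinterval of $(0,\tau)$, on which $\omega$ is bounded below. Each error term in (\ref{G0}) may therefore be multiplied by $\omega$.

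The metric (\ref{g}) is $g_0+H\,l\otimes l$, of generalized Kerr--Schild form (cf.\ \cite{X}). With $H_l=l^\mu\nabla_\mu H$, the difference of the two connections is
\begin{equation}
\tfrac12\,l^\alpha\left(2\,l_{(\mu}\nabla_{\nu)}H+2HB_{\mu\nu}+HH_l\,l_\mu l_\nu\right)-\tfrac12\,l_\mu l_\nu\nabla^\alpha H\ .
\end{equation}
Its contraction on $\alpha$ and $\mu$ vanishes. The change in the Ricci tensor is its divergence minus the quadratic term, which is $\frac12H_l^2\,l_\mu l_\nu$. This gives the exact formula
\begin{equation}\label{ks}
\delta R_{\mu\nu}=(\nabla_l+\vartheta)(HB_{\mu\nu})+l_{(\mu}Y_{\nu)}+\tfrac12\,(HY_l-\Box H)\,l_\mu l_\nu\ ,
\end{equation}
where $Y_\mu=\nabla_\mu H_l+\vartheta\,\nabla_\mu H-2B_\mu{}^\nu\nabla_\nu H$. It follows at once that $\delta R_{ll}=\delta R_{l\hat A}=0$.

Our $H$ depends only on $u$ and $r$, and by (\ref{w}) it is $O(\omega/r)$. Denoting partial derivatives by subscripts $u$ and $r$, we have
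\begin{equation}
e^{2\beta}\,\Box H=-2H_{ur}-\frac2r\,H_u+\frac1{r^2}\,(rVH_r)_r-H_r\,D_AU^A\ .
\end{equation}
Substituting this and (\ref{B}) into (\ref{ks}) we find, with errors $O(\omega\,r^{-4})$ in each case,
\begin{equation}
\begin{aligned}
\delta R_{\hat A\hat B}&\simeq\frac{(rH)_r}{r^2}\,\delta_{AB}=\omega\,r^{-7/2}\delta_{AB}\ ,&\qquad\delta R_{n\hat A}&\simeq0\ ,\\
\delta R_{ln}&\simeq-\frac{(rH)_{rr}}{2r}=\tfrac34\,\omega\,r^{-7/2}\ ,&\delta R_{nn}&\simeq-e^{-2\beta}\,\frac{H_u}r\ .
\end{aligned}
\end{equation}
In the last of these, the terms in $H_{ur}$ and $H_{rr}$ cancel between $Y_n$ and $\frac12\Box H$, and the terms in $H_r$ cancel to the stated order. By (\ref{w}), $\delta R_{nn}=-2\dot\sigma\,r^{-2}+O(\dot\Theta\,r^{-5/2})$.

The ingoing null normal for $g$ is $n+\frac12Hl$. Passing to it changes only $R_{nn}$, and by the amount $HR_{ln}=O(\omega\,r^{-9/2})$. Finally, in any such frame $G_{nn}=R_{nn}$, $G_{n\hat A}=R_{n\hat A}$, and
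\begin{equation}
G_{ln}=\tfrac12\,\delta^{AB}R_{\hat A\hat B}\ ,\qquad G_{\hat A\hat B}=R^{\rm TF}_{\hat A\hat B}+R_{ln}\,\delta_{AB}\ .
\end{equation}
Adding the contribution (\ref{G0}), and noting that ${\cal P}=\dot\chi\rho-\dot\sigma$, we obtain (\ref{G}).

\begin{thebibliography}{99}
\bibitem{BH} C. Barrab\`es and P. A. Hogan, \emph{Bursts of radiation and recoil effects in electromagnetism and gravitation}, arXiv:gr-qc/0012024.
\bibitem{K} W. Kinnersley, Phys. Rev. {\bf 186}, 1335 (1969).
\bibitem{B} W. B. Bonnor, Class. Quantum Grav. {\bf 11}, 2007 (1994).
\bibitem{Le} A. T. Le, \emph{Radiative steering of warp shells}, arXiv:2606.22531.
\bibitem{D} T. Damour, \emph{Photon rockets and gravitational radiation}, arXiv:gr-qc/9412063.
\bibitem{DMG} S. Dain, O. M. Moreschi and R. J. Gleiser, \emph{Photon rockets and the Robinson--Trautman geometries}, arXiv:gr-qc/0203064.
\bibitem{GK} U. von der G\"onna and D. Kramer, \emph{Pure and gravitational radiation}, arXiv:gr-qc/9711001.
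\bibitem{MW1} T. M\"adler and J. Winicour, \emph{Radiation memory, boosted Schwarzschild spacetimes and supertranslations}, arXiv:1701.02556.
\bibitem{BT} V. B. Braginsky and K. S. Thorne, Nature {\bf 327}, 123 (1987).
\bibitem{C} D. Christodoulou, Phys. Rev. Lett. {\bf 67}, 1486 (1991).
\bibitem{XC} Y. Xu and S. Chu, \emph{Metric momenta and vacuum integrability on finite null slabs}, arXiv:2612.43908.
\bibitem{BG} L. Bieri and D. Garfinkle, Class. Quantum Grav. {\bf 30}, 195009 (2013).
\bibitem{BBM} H. Bondi, M. G. J. van der Burg and A. W. K. Metzner, Proc. R. Soc. A {\bf 269}, 21 (1962); R. K. Sachs, Proc. R. Soc. A {\bf 270}, 103 (1962).
\bibitem{MW2} T. M\"adler and J. Winicour, \emph{Bondi--Sachs formalism}, arXiv:1609.01731.
\bibitem{FN} \'E. \'E. Flanagan and D. A. Nichols, \emph{Conserved charges of the extended Bondi--Metzner--Sachs algebra}, arXiv:1510.03386.
\bibitem{H} V. Husain, Phys. Rev. D {\bf 53}, R1759 (1996).
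\bibitem{Bu} G. A. Burnett, J. Math. Phys. {\bf 30}, 90 (1989).
\bibitem{HVZ} D. Hilditch, J. A. Valiente Kroon and P. Zhao, \emph{Improved existence for the characteristic initial value problem with the conformal Einstein field equations}, arXiv:2006.13757.
\bibitem{Ka} J. K\'ann\'ar, Proc. R. Soc. A {\bf 452}, 945 (1996).
\bibitem{X} B. C. Xanthopoulos, J. Math. Phys. {\bf 19}, 1607 (1978).
\end{thebibliography}

\end{document}
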